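\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\pf}{\noindent{\bf PROOF.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exs}[thm]{Examples}

\title{Extremal higher Mahler measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}: Kurokawa, Lal\'in and Ochiai evaluated the higher Mahler measure $m_k(1-x)$ in multizeta values. We extend their formula to all Laurent polynomials, with a remainder that is non-negative for even $k$. We then solve Lehmer's problem for every even $k$ with the optimal constant: among integer polynomials in any number of variables, monomials excepted, $m_k$ is smallest at $1+x-x^2$. For odd $k\ge3$ the values of $m_k$ are dense in $\R$.

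\section{Introduction}

The Mahler measure $m(P)$ of a non-zero Laurent polynomial in $n$ variables is the mean of $\log|P|$ over the unit torus $\T^n$. We write $M(P)=\e^{m(P)}$. Kurokawa, Lal\'in and Ochiai \cite{KLO} introduced the other moments.

\begin{defn}
The $k$-higher Mahler measure of $P$ is
\[ m_k(P)=\int\log^k|P|. \]
Here and below, an integral without limits is a mean over the torus.
\end{defn}

Their main theorem is the evaluation
\begin{equation}\label{klo}
m_k(1-x)=\sum_{b_1+\dots+b_h=k,\ b_i\ge2}\frac{(-1)^kk!}{4^h}\,\zeta(b_1,\dots,b_h).
\end{equation}
Akatsuka \cite{A} treated all linear polynomials in one variable, and other special polynomials are evaluated in \cite{BS,BBSW,Sa}. The closest earlier work on general polynomials is by Lal\'in and Sinha \cite{LS}. For even $k$ and $P\in\Z[x]$ not a monomial, they give the bound $m_k(P)\ge(\pi^2/48)^{k/2}$, and the bound $(\pi^2/12)^{k/2}$ when $P$ is reciprocal. They leave the optimal constant open. The smallest value they found is $m_2(x^3+x+1)=0.3275\ldots$, whereas $\pi^2/48=0.2056\ldots$.

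We show that (\ref{klo}) is the extremal case of a formula valid for every polynomial, and we find the optimal constant. If $P$ has integer coefficients and at least two terms, and $k\ge2$ is even, then
\begin{align*}
m_k(P)&\ge m_k(1-x)&&\text{if } m(P)=0,\\
m_k(P)&\ge m_k(1+x-x^2)&&\text{in all cases},\\
m_k(P)&\ge m_k(1-3x+x^2)&&\text{if $P$ is reciprocal and } k\ge120.
\end{align*}
The number of variables is arbitrary, and we determine all cases of equality. For instance, with $\varphi=(1+\sqrt5)/2$, the least value of $m_2$ is
\[ \log^2\varphi+\tfrac12\Li_2(\varphi^{-4})=0.30736\ldots. \]
Section \ref{s2} contains the extension of (\ref{klo}) and the first inequality. The second inequality, which is our main result, is proved in Section \ref{s3}. Section \ref{s4} deals with reciprocal polynomials and with odd $k$.

\section{Higher Mahler measure of arbitrary polynomials}\label{s2}

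\subsection{Comparison with $1-rx$}

A \emph{character} is a Laurent monomial with coefficient $1$. Let $P$ have at least two terms. Choose a surjective homomorphism $\Z^n\to\Z$ that is injective on the exponents of $P$. After an automorphism of the torus, it is the degree in the first variable $x$. Denote the other variables by $y$. After multiplication by a character,
\begin{equation}\label{form}
P=\sum_{j=0}^N a_j\,u_j(y)\,x^{n_j},\qquad 0=n_0<\dots<n_N=d,\qquad a_j\ne0,
\end{equation}
with characters $u_j$ and $u_0=1$. These operations preserve $m_k$. We call $a_0$ and $a_N$ \emph{end coefficients} of $P$. Jensen's formula in $x$ gives $M(P)\ge\max(|a_0|,|a_N|)$, so
\[ r=\frac{|a_0a_N|}{M(P)^2}\in(0,1]. \]
Put $L_0(r)=1$, $L_1(r)=0$ and, for $k\ge2$,
\[
L_k(r)=\sum_{(e_1,\dots,e_l)}\frac{(-1)^kk!}{4^h}\sum_{0<i_1<\dots<i_l}\frac{r^{2i_l}}{i_1^{e_1}\cdots i_l^{e_l}}.
\]
The outer sum is over the sequences of $1$'s and $2$'s that have sum $k$ and end in $2$, and $h$ is the number of $2$'s. By the duality of multizeta values, $L_k(1)$ is the right-hand side of (\ref{klo}).

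\begin{thm}\label{general}
Let $P$ be a complex Laurent polynomial with at least two terms, and put $B=M(P)(1-rx)$. For every $k\ge2$,
\begin{equation}\label{formula}
m_k(P)=\sum_{j=0}^k\binom kj m(P)^{k-j}L_j(r)+k(k-1)\int_{-\infty}^\infty t^{k-2}K(t)\dd t,
\end{equation}
where, with a new variable $z$,
\[ K(t)=m(P+\e^tz)-m(B+\e^tz). \]
The function $K$ is continuous and non-negative. It vanishes identically if and only if $|P|$ agrees on the torus with the modulus of a binomial.
\end{thm}

For $P=1-x$ this is (\ref{klo}). The positivity comes from the next statement, which is also needed in Section \ref{s3}.

\begin{prop}\label{compare}
Let $c>0$ and let $f$ be continuous on $\T^n$. Suppose that each $f(\cdot,y)$ is the modulus of a non-constant polynomial in $x$ whose constant and leading coefficients have product of modulus at least $c$. Put $\mu=\int\log f$. Then
\[ \int\Psi(\log f)\ge\int\Psi\bigl(\log|\e^\mu-c\e^{-\mu}x|\bigr) \]
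for every convex function $\Psi$ on $\R$ that vanishes near $-\infty$.
\end{prop}

\pf (of Theorem \ref{general}) For small real $s$, Parseval's identity gives
\[
\int|1-rx|^s=\sum_{i\ge0}\binom{s/2}{i}^2r^{2i}
=1+\sum_{i\ge1}\frac{s^2r^{2i}}{4i^2}\prod_{j=1}^{i-1}\Bigl(1-\frac sj+\frac{s^2}{4j^2}\Bigr).
\]
Hence $m_k(1-rx)=L_k(r)$, as in \cite{A}, and the finite sum in (\ref{formula}) is $m_k(B)$.

Write $u_+=\max(u,0)$. By Jensen's formula in $z$,
\[ K(t)=\int(\log|P|-t)_+-\int(\log|B|-t)_+. \]
So $K$ is continuous, and $K\ge0$ by Proposition \ref{compare} with $f=|P|$ and $c=|a_0a_N|$. Since $m(P)=m(B)$, the last display remains true with $(t-u)_+$ in place of $(u-t)_+$. All powers of $\log|P|$ and $\log|B|$ are integrable, so (\ref{formula}) follows from Fubini's theorem and the identity
\[
\frac{u^k}{k(k-1)}=\int_0^\infty t^{k-2}(u-t)_+\dd t+\int_{-\infty}^0t^{k-2}(t-u)_+\dd t.
\]

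If $K=0$, then $|P|$ and $|B|$ have the same distribution. Thus $|P|^2$ has mean $M(P)^2(1+r^2)$ and variance $2|a_0a_N|^2$. Its Fourier coefficients at $w^{\pm1}$, where $w=u_Nx^d$, have modulus $|a_0a_N|$, so they account for the whole variance. Therefore $|P|=|M(P)+\bar a_0a_Nw/M(P)|$. Conversely, suppose that $|P|=|b+b'w|$ for a character $w\ne1$. Then $M(P)=\max(|b|,|b'|)$ and $|bb'|=|a_0a_N|$, so $|P|$ is distributed like $|B|$.
\qed

\pf (of Proposition \ref{compare}) The function $\Psi$ is a positive superposition of the functions $\max(u,t)-t$, so it suffices to prove the inequality for $\max(u,t)$. Put
\[ F(\nu)=m(\e^\nu-c\e^{-\nu}x+\e^tz)=m(\e^\nu x-c\e^{-\nu}x^{-1}+\e^tz). \]
The second expression is an average over $z$ of the means of $\log|\xi-c/\xi+\e^tz|$ on the circle $|\xi|=\e^\nu$. Hence $F$ is convex, by Jensen's formula.

Fix $y$, and let $\mu(y)$ be the mean of $\log f(\cdot,y)$. In the given polynomial, replace each factor $x-\alpha$ with $|\alpha|<1$ by $1-\bar\alpha x$. We obtain a polynomial $g$ with $|g|=f(\cdot,y)$ on the circle and $|g(0)|=\e^{\mu(y)}$, whose leading coefficient has modulus at least $c\e^{-\mu(y)}$. We bound the Mahler measure of $g(x)+\e^tz$, for each $z$, by its constant and leading coefficients:
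\[
\int\max(\log|g|,t)=m(g+\e^tz)\ge\int\log\max\bigl(|g(0)+\e^tz|,\,c\e^{-\mu(y)}\bigr)=F(\mu(y)).
\]
Averaging over $y$ and using convexity gives
\[ \int\max(\log f,t)\ge F(\mu)=\int\max\bigl(\log|\e^\mu-c\e^{-\mu}x|,t\bigr). \]
\qed

\begin{rem}
In one variable, Proposition \ref{compare} also follows from Arestov's inequality \cite{Ar} applied to $g$. Borwein, Mossinghoff and Vaaler \cite{BMV} use the same reflection of roots to compare $L^p$ norms with those of a binomial. Dubickas and Pritsker \cite{DP} prove a related sharp bound for the mean of $\max(\log|P|,0)$.
\end{rem}

\subsection{The case $m(P)=0$}

\begin{thm}\label{zero}
Let $k\ge2$ be even. If $P$ has integer coefficients, at least two terms, and $m(P)=0$, then
\[ m_k(P)\ge\sum_{b_1+\dots+b_h=k,\ b_i\ge2}\frac{k!}{4^h}\,\zeta(b_1,\dots,b_h). \]
Equality holds if and only if $P=\pm u\pm v$ with distinct characters $u,v$.
\end{thm}

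\pf Here $M(P)=1$, so $|a_0|=|a_N|=r=1$, and Theorem \ref{general} gives the inequality. Equality forces $K=0$, hence $\sum a_j^2=\int|P|^2=2$. The converse is clear.
\qed

\section{Higher Mahler measure of integer polynomials}\label{s3}

\begin{thm}\label{main}
Let $k\ge2$ be even, and let $P\in\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$ have at least two terms. Then
\[ m_k(P)\ge m_k(1+x-x^2)=\sum_{j=0}^k\binom kj(\log\varphi)^{k-j}L_j(\varphi^{-2}). \]
Equality holds if and only if $P=\pm u(1\pm v-v^2)$ with characters $u$ and $v\ne1$.
\end{thm}

\begin{exs}
The minima for $k=2$ and $k=4$ are $0.30736\ldots$ and $0.1518\ldots$. The corresponding bounds in \cite{LS} are $0.2056\ldots$ and $0.0422\ldots$.
\end{exs}

On the unit circle,
\[ |1\pm x-x^2|^2=3-x^2-x^{-2}=|\varphi-\varphi^{-1}x^2|^2. \]
The evaluation in Theorem \ref{main} is therefore a case of Theorem \ref{general}. Put
\[ \beta_k=\int_0^1\log^k(3+2\cos2\pi\theta)\dd\theta=2^km_k(1+x-x^2). \]
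Then $\beta_k\le\log^k5$ and $\beta_2<1.23$.

In this section $k\ge2$ is even, $P$ is an integer polynomial of the form (\ref{form}), and $T=|P|^2$. We have to compare $2^km_k(P)=\int\log^kT$ with $\beta_k$. We write $\log_+t=\log\max(1,t)$.

\subsection{$M(|P|^2+\lambda)$}

For $\lambda>0$, let $R=M(T+\lambda)$. We first bound $m_k(P)$ in terms of $R$. We then bound $R$ in terms of the first few coefficients of $P$, independently of the exponents.

\begin{lem}\label{shift}
If $\lambda\le(k-1)\e^k$, then
\[
2^km_k(P)\ge\int_0^1\log_+^k(R+R^{-1}-\lambda+2\cos2\pi\theta)\dd\theta\ge\log_+^k(R-\lambda).
\]
In particular, $2^km_k(P)>\beta_k$ for every even $k$ as soon as $M(T+7)\ge9.9$.
\end{lem}

\pf Let $\Psi(u)=\log_+^k(\e^{2u}-\lambda)$. Where $t=\e^{2u}-\lambda\ge1$, we have $\Psi'(u)=2k(1+\lambda/t)\log^{k-1}t$. The derivative of this expression in $t$ has the sign of $(k-1)(t+\lambda)-\lambda\log t$, whose minimum over $t>0$ is $\lambda\bigl(k-\log\frac{\lambda}{k-1}\bigr)\ge0$. So $\Psi$ is convex.

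For each $y$, the Fej\'er--Riesz theorem gives a polynomial $g$ of degree $d$, without zeros in the closed unit disc, such that
\begin{equation}\label{FR}
|P(x,y)|^2+\lambda=|g(x)|^2\qquad(|x|=1).
\end{equation}
Comparing coefficients of $x^d$ shows that the end coefficients of $g$ have product of modulus $|a_0a_N|\ge1$. Proposition \ref{compare}, with $f=\sqrt{T+\lambda}$ and $c=1$, gives the first inequality. Since $R\ge1$, the second is Jensen's inequality for $\Psi$. The last assertion holds because $7<\e^2$ and $9.9+1/9.9>10$.
\qed

\begin{lem}\label{coeff}
\begin{itemize}
\item[(i)] For $0\le J\le N$ and $\ell=|a_0|+\dots+|a_{J-1}|$,
\[ R\ge\lambda+a_0^2+\frac{a_1^2+\dots+a_J^2}{1+\ell^2/\lambda}. \]
\item[(ii)] If $N\ge4$ and $|a_0|=\dots=|a_4|=1$, then
\[ R\ge\lambda+1+\frac{16}{4+30/\lambda}. \]
\end{itemize}
\end{lem}

\pf With $g$ as in (\ref{FR}), $R$ is the geometric mean over $y$ of $|g(0)|^2$. So we may fix $y$ and bound $|g(0)|^2$. Write $P(x,y)=\sum\alpha_jx^{n_j}$, where $|\alpha_j|=|a_j|$, and expand
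\[ q=\frac{g(0)}{g}=1+\sum_{t\ge1}q_tx^t,\qquad Pq=\alpha_0+\sum_{t\ge1}f_tx^t. \]
By (\ref{FR}) and Parseval's identity,
\[
|g(0)|^2=\int\bigl(|Pq|^2+\lambda|q|^2\bigr)=\lambda+a_0^2+E,\qquad E=\sum_{t\ge1}\bigl(|f_t|^2+\lambda|q_t|^2\bigr).
\]
The coefficient of $x^{n_j}$ in $Pq$ gives
\begin{equation}\label{rec}
\alpha_j=f_{n_j}-\sum_{i<j}\alpha_i\,q_{n_j-n_i}\qquad(1\le j\le N).
\end{equation}

(i) Regard (\ref{rec}) for $1\le j\le J$ as an identity of vectors. The triangle and Cauchy--Schwarz inequalities give
\[
\Bigl(\sum_{j=1}^Ja_j^2\Bigr)^{1/2}\le\Bigl(\sum_{t\ge1}|f_t|^2\Bigr)^{1/2}+\ell\Bigl(\sum_{t\ge1}|q_t|^2\Bigr)^{1/2}\le\sqrt{E(1+\ell^2/\lambda)}.
\]

(ii) The set $D_j=\{n_j-n_i:0\le i<j\}$ has $j$ elements. Let $\nu_t$ be the number of the sets $D_1,\dots,D_4$ that contain $t$. Then
\[ \sum_t\nu_t^2=\sum_{j,l=1}^4|D_j\cap D_l|\le\sum_{j,l=1}^4\min(j,l)=30. \]
Taking absolute values in (\ref{rec}) and summing, we get
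\[ 4\le\sum_{j=1}^4|f_{n_j}|+\sum_t\nu_t|q_t|\le\sqrt{E(4+30/\lambda)}. \]
\qed

\begin{rem}
The function $q$ solves Szeg\H{o}'s extremal problem for the weight $T+\lambda$. Comparing the first coefficients of an integer series with those of bounded analytic functions is a classical idea, used for $m(P)$ by Smyth \cite{Sm}.
\end{rem}

\subsection{The case of trinomials}

Trinomials need a separate argument. We begin by averaging over roots of unity, as in \cite{BMV}.

\begin{lem}\label{average}
Let $W$ be a non-constant integer Laurent polynomial with $0\le W\le\e^{k-1}$ on the torus. Let $c_0$ be its constant term and $c$ an end coefficient. Suppose that $c_0>2|c|$, which is automatic if $W>0$ on the torus. Then $m_k(W)\ge\beta_k$, with equality only if $W=3\pm(w+w^{-1})$ for a character $w$.
\end{lem}

\pf Choose coordinates as for (\ref{form}), but do not multiply by a character. Since $W$ is real on the torus, it is invariant under inversion of all the variables. Let $cw$ be its term of highest degree $d$ in $x$. Then
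\[ \frac1d\sum_{\zeta^d=1}W(\zeta x,y)=c_0+c(w+w^{-1}). \]
In particular $W>0$ implies $c_0>2|c|$. The function $\log_+^k$ is convex on $[0,\e^{k-1}]$ and strictly convex on $[1,\e^{k-1}]$. Since $c_0\ge2|c|+1$,
\[ m_k(W)\ge\int\log_+^kW\ge\int_0^1\log^k(c_0+2|c|\cos2\pi\theta)\dd\theta\ge\beta_k. \]
Equality in the last step requires $c_0=3$ and $|c|=1$. The average exceeds $1$ almost everywhere, so equality in the middle step requires $W$ to equal its average.
\qed

\begin{prop}\label{tri}
Suppose that $P$ has three terms with coefficients $\pm1$, and that its exponents are not in arithmetic progression. Then $2^km_k(P)>\beta_k$.
\end{prop}

\pf We have $0\le T\le9<\e^3$. The polynomial $T$ has constant term $3$ and six other terms with coefficients $\pm1$. Lemma \ref{average} settles every $k\ge4$, so let $k=2$.

The function
\[ h(t)=\Bigl(\frac{\log t}{t-1}\Bigr)^2=\Bigl(\int_0^1\frac{\dd s}{1+s(t-1)}\Bigr)^2 \]
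satisfies $h'''<0$ on $(0,\infty)$, because the derivatives of the inner integral alternate in sign. Let $H(t)=H_0+H_1(t-5)+H_2(t-5)^2$ agree with $h$ at $5$ and $9$, with $H'(5)=h'(5)$. For $0<t\le9$, the interpolation error formula gives some $\xi>0$ with
\[ h(t)-H(t)=\tfrac16h'''(\xi)(t-5)^2(t-9)\ge0. \]
The coefficients satisfy
\begin{gather*}
H_0=\frac{\log^25}{16}>0.1618,\qquad H_1=\frac{\log5}{40}-\frac{\log^25}{32}>-0.0408,\\
H_2=\frac1{16}\Bigl(\frac{\log^29}{64}-H_0-4H_1\Bigr)>0.0047.
\end{gather*}
With $A_j=\int(T-1)^2(T-5)^j$, we obtain
\begin{equation}\label{minor}
4m_2(P)\ge H_0A_0+H_1A_1+H_2A_2.
\end{equation}

Now $\int T^j$ is the sum of the squares of the coefficients of $P^j$. If the exponents of $P$ are not collinear, the terms of the multinomial expansion of $P^j$ have distinct exponents. If they are collinear, we may assume $P=1\pm x^a\pm x^d$ with $0<a<d$, $\gcd(a,d)=1$ and $d\ge3$. Two terms can then have the same exponent only if their numbers of factors $x^a$ differ by a non-zero multiple of $d$, which needs $j\ge d$. For $d=3,4$, the substitutions $x\mapsto\pm x^{\pm1}$ reduce $P$ to $1+x\pm x^d$. Expanding gives the following values.
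\[
\begin{array}{l|c|c}
P&\int T^j\quad(j=1,2,3,4)&A_0,A_1,A_2\\\hline
\text{not collinear, or }d\ge5&3,\ 15,\ 93,\ 639&10,\ 16,\ 58\\
1+x+x^4&3,\ 15,\ 93,\ 647&10,\ 16,\ 66\\
1+x-x^3&3,\ 15,\ 87,\ 535&10,\ 10,\ 26
\end{array}
\]
In each row, (\ref{minor}) gives $4m_2(P)>1.237>\beta_2$.

There remain $1+x+x^3$ and $1+x-x^4$. Up to a power of $x$, the substitution $x\mapsto-1/x$ turns them into $x^3-x^2-1$ and $x^4-x^3-1$. These are the minimal polynomials of the Pisot numbers $\alpha=1.46557\ldots$ and $\alpha=1.38027\ldots$. Let $s_j$ be the sum of the $j$-th powers of the roots, and put $p_j=s_j-\alpha^j+\alpha^{-j}$. Then $\log|P|$ has Fourier series $\log\alpha-\sum_{j\ge1}p_j\cos(2\pi j\theta)/j$, and so
\[ m_2(P)\ge\log^2\alpha+\frac12\sum_{j=1}^4\frac{p_j^2}{j^2}. \]
In the next table the decimals are rounded down.
\[
\begin{array}{l|c|c|c}
P&\log\alpha&s_1,\dots,s_4&|p_1|,\dots,|p_4|\\\hline
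x^3-x^2-1&0.382&1,1,4,5&0.21,\ 0.68,\ 1.16,\ 0.60\\
x^4-x^3-1&0.322&1,1,1,5&0.34,\ 0.38,\ 1.24,\ 1.64
\end{array}
\]
In both cases $m_2(P)>0.31>\beta_2/4$.
\qed

\subsection{The general case}

\pf (of Theorem \ref{main}) The polynomials in the statement give equality. We show that $2^km_k(P)>\beta_k$ for all others. If $m(P)=0$, then Theorem \ref{zero} and H\"older's inequality give
\[ m_k(P)\ge(\pi^2/12)^{k/2}>(\tfrac12\log5)^k\ge2^{-k}\beta_k. \]
So assume $m(P)>0$, and take $\lambda=7$. By Lemma \ref{shift}, we are done whenever $R\ge9.9$.

Suppose that $|a_J|\ge2$ for some $J\le4$, and take the least such $J$. Lemma \ref{coeff}(i) gives $R\ge11$ if $J=0$, and
\[ R\ge8+\frac{J+3}{1+J^2/7}>10\qquad\text{if }1\le J\le4. \]
If there is no such $J$ and $P$ has at least five terms, Lemma \ref{coeff}(ii) gives $R\ge8+56/29>9.9$. We are left with polynomials that have at most four terms, all with coefficients $\pm1$. Two terms would give $m(P)=0$.

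Suppose that $P$ has four terms. Then $T=4+\sum c_w(w+w^{-1})$, where $w$ runs over characters of positive degree in $x$ and $\sum|c_w|\le6$. If some $|c_w|\ge3$, the terms of $P$ form a geometric progression with ratio $\pm w$, and $m(P)=0$. Hence all $|c_w|\le2$, and
\[ \int T=4,\qquad\int T^2=16+2\sum c_w^2\le40. \]
The function $\eta(t)=t^{-1}\log(1+t/7)=\int_0^1(7+st)^{-1}\dd s$ is convex and decreasing. Jensen's inequality for the probability density $T/4$ gives
\[ \log\frac R7=\int T\,\eta(T)\ge4\eta(10). \]
Thus $R\ge7(17/7)^{2/5}>9.9$.

Finally, suppose that $P$ has three terms. By Proposition \ref{tri} we may assume $P=\pm u(1\pm v\pm v^2)$. Since $m(1\pm v+v^2)=0$, only the polynomials in the statement remain.
\qed

\section{Further cases}\label{s4}

\subsection{The case of reciprocal polynomials}

We call $P$ \emph{reciprocal} if $P(x_1^{-1},\dots,x_n^{-1})=\pm uP$ for a character $u$.

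\begin{thm}\label{recip}
Let $k\ge120$ be even, and let $P$ be a reciprocal integer Laurent polynomial with at least two terms. Then
\[ m_k(P)\ge m_k(1-3x+x^2)=\beta_k. \]
Equality holds if and only if $P=\pm u(1\pm3v+v^2)$ with characters $u$ and $v\ne1$.
\end{thm}

\pf Suppose first that $\sum a_j^2\ge30$, and take the least $J$ with $a_0^2+\dots+a_J^2\ge30$. Then $\ell\le29$ in Lemma \ref{coeff}(i), and $\lambda=8410$ gives $R-\lambda\ge30/1.1>25$. Lemma \ref{shift} yields $m_k(P)>\log^k5\ge\beta_k$.

So assume $\sum|a_j|\le\sum a_j^2\le29$. After squaring the variables and multiplying by a character,
\[ P=c_0+\sum_{j=1}^lc_j(w_j+\epsilon w_j^{-1}),\qquad l\le14, \]
with characters $w_j$, where $\epsilon=\pm1$, and $c_0=0$ if $\epsilon=-1$. If $P$ has no zero on the torus, then $\epsilon=1$, so $P$ is real and of constant sign there. Lemma \ref{average}, applied to $\pm P$, gives the inequality and the cases of equality.

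Now let $P(\xi)=0$ with $\xi\in\T^n$, and let $0<\delta<\frac12$. By averaging, some product of $l$ arcs of length $2\pi\delta$ has a preimage of measure at least $\delta^l$ under $(w_1,\dots,w_l)$. Translate this preimage so that it contains $\xi$. On the translate, $|w_j-w_j(\xi)|\le2\pi\delta$ for all $j$, so $|P|\le58\pi\delta<183\,\delta$. Hence, for $t\ge0$, the set where $|P|\le\e^{-t}$ has measure at least $(\e^{-t}/183)^{14}$. For $k\ge120$ we have $(k!)^{1/k}/14\ge k/(14\e)>3.15$ and $183^{14/k}<1.9$. Therefore
\[
m_k(P)\ge\frac1{183^{14}}\int_0^\infty kt^{k-1}\e^{-14t}\dd t=\frac{k!}{14^k\,183^{14}}>\Bigl(\frac{3.15}{1.9}\Bigr)^k>\log^k5.
\]
\qed

\begin{rem}
We have not determined the reciprocal minimum for even $k<120$. Some restriction on $k$ is needed, since $m_2(1-x)<\beta_2$. For $k=2$, the minimum is stated in \cite{LS} to be $\pi^2/12=0.822\ldots$. After reducing to monic polynomials, the argument there makes no use of integrality, and the bound fails for real coefficients:
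\begin{multline*}
m_2\bigl((x^2-\tfrac{13}6x+1)(x^2+\sqrt2x+1)\bigr)\\
=\log^2\tfrac32+2\Li_2(\tfrac49)+\tfrac{7\pi^2}{48}+4\re\Li_2\bigl(\tfrac23\e^{3\pi i/4}\bigr)\approx0.789.
\end{multline*}
We know of no integer counterexample. None of our proofs relies on \cite{LS}.
\end{rem}

\subsection{The case of odd $k$}

Lal\'in and Sinha \cite{LS} used the polynomials $(1-x^n)/(1-x)$ to show that $0$ is a limit point of $m_k$ for odd $k\ge3$. Starting from the same polynomials, we obtain every real number as a limit point.

\begin{thm}
For odd $k\ge3$, the values of $m_k$ at products of cyclotomic polynomials in one variable are dense in $\R$.
\end{thm}

\pf Since $m_k(P^j)=j^km_k(P)$, it suffices to show that the closure of the set of values contains pairs $\pm\varepsilon$ with $\varepsilon\ne0$ arbitrarily small. We use the fact, immediate from Parseval's identity, that
\begin{equation}\label{mix}
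\lim_{N\to\infty}\int f(x)g(x^N)=\int f\cdot\int g\qquad(f,g\in L^2(\T)).
\end{equation}

Put $X(x)=\log|1-x|$ and $U_n=X(x^n)-X(x)$. By (\ref{mix}), each odd moment of $U_n$ tends to $0$. The non-zero Fourier coefficients of $X$ are $-1/(2|j|)$ for $j\neq0$. They all have the same sign, so
\[ \int X(x^n)X(x)^2\le-\frac14\sum_{0<j<n}\frac1{j(n-j)}\le-\frac{\log n}{2n}. \]
Averaging over the $n$-th roots of unity gives $\int X(x^n)^2X(x)=\frac1n\int X^3$. Hence $\int U_n^3<0$ for large $n$.

Next we choose non-zero integers $e_1\le\dots\le e_l$ with
\[ \sum_ie_i>0,\qquad\sum_ie_i^j=0\quad(j=3,5,\dots,k). \]
They exist because the matrix $(a^j)$, with $1\le a\le\frac{k+1}2$ and $j=1,3,\dots,k$, is invertible. Indeed, there are integers $\nu_a$ with $\sum\nu_aa>0$ and $\sum\nu_aa^j=0$ for $j=3,5,\dots,k$, and we take $|\nu_a|$ copies of $\mathrm{sgn}(\nu_a)a$. Let $Y=\sum e_iX(z_i)$, with independent variables $z_i$. Since $\int X=0$ and cumulants are additive, the odd cumulants of $Y$ vanish up to order $k$. So do its odd moments.

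For an integer $t\ge1$ and $n\mid N_1\mid\dots\mid N_l$, consider
\[ Q=\Bigl(\frac{1-x^n}{1-x}\Bigr)^{\pm1}\prod_{i=1}^l(1-x^{N_i})^{te_i}. \]
Each binomial in the denominator divides every $1-x^{N_i}$ with $e_i>0$. Since $t\sum e_i\ge1$, it follows that $Q$ is, up to sign, a product of cyclotomic polynomials. Let $N_l,N_{l-1},\dots,N_1$ tend to infinity in this order. By (\ref{mix}), $m_k(Q)$ tends to $\pm\varepsilon_n(t)$, where
\[ \varepsilon_n(t)=\sum_{j=3,5,\dots,k}\binom kj\,t^{k-j}\int Y^{k-j}\int U_n^j. \]
For large $n$ this is a non-zero polynomial in $t$ of degree $k-3$. So $\varepsilon_n(t_n)\ne0$ for some $t_n\in\{1,\dots,k\}$, and $\varepsilon_n(t_n)\to0$ as $n\to\infty$.
\qed

\end{document}
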